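\documentclass{tac}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheoremrm{defi}[theo]{Definition}
\newtheoremrm{rem}[theo]{Remark}

\def\Cat{\mathsf{Cat}}
\def\Set{\mathsf{Set}}
\def\Top{\mathsf{Top}}
\def\Ab{\mathsf{Ab}}
\def\VCat{V\textrm{-}\Cat}
\def\Desc{\mathrm{Desc}}
\def\obj{\mathrm{obj}}
\def\CC{\mathbb{C}}
\def\JJ{\mathcal{J}}
\def\TT{\mathcal{T}}
\def\mm{\mathfrak{m}}
\def\cS{\ensuremath{(\mathrm{S})}}
\def\cED{\ensuremath{(\mathrm{ED})}}
\newcommand{\cA}[1]{\ensuremath{(\mathrm{A}_{#1})}}
\newcommand{\cD}[1]{\ensuremath{(\mathrm{D}_{#1})}}

\begin{document}
\title{Paths and Descent Theory for Enriched Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the effective descent morphisms of the category of small $V$-categories, for every monoidal category $V$ with pullbacks and with an initial object preserved by the tensor product. For these $V$, this solves a problem stated by Lucatelli Nunes. Without the initial object, our conditions are still sufficient, but we show that they need not be necessary. We make the characterization explicit for linear categories over any commutative ring, for strict $n$-categories and for topologically enriched categories. In particular, the previously known sufficient conditions turn out to be necessary for $V=\Top$ and not necessary for $V=\Cat$.
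\end{abstract}

\section*{Introduction}

Descent theory asks when objects over a base can be reconstructed from objects over a cover together with gluing data. For a morphism $p:E\to B$ of a category $\CC$ with pullbacks, change of base factors through the category of descent data:
$$\CC/B\xrightarrow{\ K\ }\Desc(p)\longrightarrow \CC/E .$$
The morphism $p$ is of \textit{almost descent}, of \textit{descent} or of \textit{effective descent} when $K$ is, respectively, faithful, fully faithful or an equivalence \cite{Facets,JST}.

When the objects of $\CC$ are themselves categorical structures, effective descent tends to be a lifting property of chains. A monotone map of preorders is of effective descent exactly when it lifts chains $b_0\leq b_1\leq b_2$ \cite{JS}, and a functor exactly when it lifts composable triples \cite{JST}. Le Creurer \cite{LC} studied internal categories, while Clementino and Hofmann \cite{CH,CH2} studied categories, and more generally $(T,V)$-categories, enriched in suitable complete lattices.

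For a general monoidal category $V$, the characterization of the effective descent morphisms of $\VCat$ was stated as an open problem by Lucatelli Nunes \cite[Section 1]{LN}. He obtained sufficient conditions for certain extensive categories $V$, by comparing enriched with internal categories. Prezado \cite{Prezado} extended these conditions to every $V$ with finite limits, and versions for generalized multicategories are given in \cite{PLN}. All these results assume that the tensor product is the cartesian product, and they provide sufficient conditions only.

We give necessary and sufficient conditions (Theorem \ref{main}). We assume that $V$ has pullbacks and an initial object preserved by the tensor product in each variable. This includes every complete and cocomplete symmetric monoidal closed category, but no symmetry, closedness, exactness or further colimit is needed. The conditions involve paths of length at most three. Their division into three levels, and the outline of the proof of sufficiency, follow Le Creurer. The idea of detecting a failure of descent by a small structure which violates one axiom comes from the cases of preorders, categories and lattices \cite{JS,JST,CH}. Two features are specific to our setting. Firstly, each arrow of a path is pulled back separately, before tensoring. Even for cartesian $V$, this gives conditions strictly weaker than the known ones. Secondly, a balancing equation appears at the middle vertex of a path of length two. We do not treat $(T,V)$-categories for nontrivial $T$.

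In Section \ref{basic}, we recall the earlier theorems and state the characterization. Section \ref{formal} contains the formal results on descent data and cocones. In Section \ref{partial}, we identify the descent data of a $V$-functor with categories whose composition is only partially defined. We use this description in Section \ref{descent} to prove Theorem \ref{main}.

Section \ref{examples} deals with quantales and cartesian categories. It also shows that neither the hypothesis on the initial object nor the balancing equation can be omitted. In Section \ref{linear}, we prove that a linear functor is of effective descent if and only if it lifts configurations of three morphisms locally on the base ring (Theorem \ref{lineartheo}). In Section \ref{higher}, we prove that a strict $n$-functor is of effective descent if and only if it lifts the pasting diagrams whose trees have height $n$ and at most $n+2$ edges (Theorem \ref{ncat}). Sufficient conditions for this case were given in \cite{LN,Xarez2,Xarezn}. Finally, Section \ref{further} settles the case $V=\Top$ and returns to the comparison with internal categories.

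\section{Basic Problem}\label{basic}

We need descent for families. Let $(p_i:E_i\to A)_i$ be a set-indexed family of morphisms in a category $\CC$ with pullbacks. A \textit{descent datum} consists of morphisms $q_i:Y_i\to E_i$ and $Y_i\times_AE_j\to Y_j$, the latter written $(y,e)\mapsto y\cdot e$ on generalized elements, such that
$$q_j(y\cdot e)=e,\qquad y\cdot q_i(y)=y,\qquad (y\cdot e)\cdot e'=y\cdot e' .$$
A morphism of descent data is a family of morphisms over the $E_i$ which preserves the action. The comparison functor $K$ takes $X\to A$ to $(X\times_AE_i)_i$, and we define families of almost descent, descent and effective descent as above. For a single morphism, this is the usual monadic description of $\Desc(p)$ \cite{BR,Facets}. If $\CC$ is infinitary lextensive, the family has the same descent data as the morphism $\sum_iE_i\to A$.

For an internal functor $p:E\to B$, we denote by $p_n:E_n\to B_n$ the induced morphism between the objects of composable $n$-tuples.

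\begin{theo}[Le Creurer \cite{LC}]\label{lecreurer}
Let $V$ have finite limits. An internal functor $p$ is of effective descent in $\Cat(V)$ if $p_0$ and $p_1$ are of effective descent, $p_2$ is of descent and $p_3$ is of almost descent.
\end{theo}

If $V$ is infinitary lextensive, let $J:\Set\to V$ be given by the copowers of the terminal object. For the cartesian structure on $V$, there is a functor $\JJ:\VCat\to\Cat(V)$, with $(\JJ B)_0=J(\obj B)$ and $(\JJ B)_1=\sum_{b,b'}B(b,b')$. We write $p_n$ for $(\JJ p)_n$.

\begin{theo}[Lucatelli Nunes \cite{LN}]\label{nunes}
\begin{enumerate}
\item Consider the pseudopullback of two pullback preserving functors $\CC\to\mathbb{E}\leftarrow\mathbb{D}$ between categories with pullbacks. A morphism in it is of effective descent whenever its images in $\CC$ and $\mathbb{D}$ are of effective descent and its image in $\mathbb{E}$ is of descent.
\item If $V$ is infinitary lextensive, has (regular epi, mono)-factorizations, and $J$ is fully faithful, then $\JJ$ reflects effective descent morphisms.
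\end{enumerate}
\end{theo}

These are Theorems 1.6 and 9.11 of \cite{LN}. Prezado removed the hypothesis on factorizations from the second statement, and deduced the following.

\begin{theo}[Prezado \cite{Prezado}]\label{prezado}
Let $V$ be cartesian monoidal with finite limits, and let $p:E\to B$ be a $V$-functor which is surjective on objects. Assume that, for all objects $b_0,\dots,b_n$ of $B$, the family
$$\Big(\prod_{i=1}^nE(e_{i-1},e_i)\to\prod_{i=1}^nB(b_{i-1},b_i)\Big)_{p(e_0)=b_0,\dots,p(e_n)=b_n}$$
is of effective descent if $n=1$, of descent if $n=2$, and of almost descent if $n=3$. Then $p$ is of effective descent.
\end{theo}

\subsection{The characterization}

\textit{Henceforth, $(V,\otimes,I)$ is a locally small monoidal category with pullbacks, and $p:E\to B$ is a $V$-functor between small $V$-categories.} We suppress the associativity and unit constraints. Pullbacks in $\VCat$ are computed on the sets of objects and on the hom-objects.

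An \textit{arrow} $b\to b'$ of \textit{stage} $T$ is a morphism $f:T\to B(b,b')$ of $V$. Its \textit{restriction} along $t:T'\to T$ is $ft$. If $f:b\to b'$ and $g:b'\to b''$ have stages $T$ and $T'$, their composite $f\ast g:b\to b''$ has stage $T\otimes T'$. The identity $1_b$ has stage $I$.

An \textit{$n$-path} $\beta$ consists of objects $b_0,\dots,b_n$ and arrows $\beta_i:X_i\to B(b_{i-1},b_i)$. It \textit{lifts} if it is the image by $p$ of an $n$-path of $E$. We denote by $L(\beta)$ the full subcategory of $\prod_iV/X_i$ of those $t=(t_i:T_i\to X_i)_i$ for which the path $\beta t=(\beta_it_i)_i$ lifts, and we write $\otimes t=t_1\otimes\dots\otimes t_n$. Composition in $B$ makes $\bigotimes_iX_i$ and $\bigotimes_iT_i$ into objects over $B(b_0,b_n)$.

\begin{defi}[Cocones]
A \textit{cocone} on $\beta$ consists of an object $W$ of $V/B(b_0,b_n)$ and morphisms $m_t:\bigotimes_iT_i\to W$ over $B(b_0,b_n)$, for $t\in L(\beta)$, such that $m_{ts}=m_t\circ(\otimes s)$ for all $s=(s_i:T_i'\to T_i)_i$. An \textit{extension} of it is a morphism $\mu:\bigotimes_iX_i\to W$ over $B(b_0,b_n)$ such that $\mu\circ(\otimes t)=m_t$ for all $t\in L(\beta)$.

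A cocone on a $2$-path is \textit{balanced} if
\begin{equation*}\tag{Balance}\label{balance}
m_{(x\otimes y,\,z)}=m_{(x,\,y\otimes z)}
\end{equation*}
for all $x:T\to X_1$, $y:T'\to I$ and $z:T''\to X_2$ such that the $3$-path $(\beta_1x,1_{b_1}y,\beta_2z)$ lifts.
\end{defi}

Both sides of this equation are defined, as one sees by composing two adjacent arrows of a lift. Every cocone which has an extension is balanced. In most cases of interest the equation can be ignored (Lemma \ref{automatic}). We consider the following conditions on $p$.
\begin{description}
\item[\cS] $p$ is surjective on objects.
\item[\cA{n}] Every cocone on an $n$-path has at most one extension.
\item[\cD{1}] Every cocone on a $1$-path has exactly one extension.
\item[\cD{2}] Every balanced cocone on a $2$-path has exactly one extension.
\item[\cED] Every \textit{hom-family} $(E(e,e')\to B(b,b'))_{p(e)=b,\,p(e')=b'}$ is of effective descent in $V$.
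\end{description}
Thus \cA{n} says that the morphisms $\otimes t$ are jointly epic over $B(b_0,b_n)$, and \cD{n} implies \cA{n}. Lemma \ref{generators} restates the conditions on cocones by means of epimorphisms and coequalizers. We call an initial object $0$ \textit{absorbing} if $0\otimes X$ and $X\otimes0$ are initial for every $X$.

\begin{theo}\label{main}
Let $V$ be a monoidal category with pullbacks and an absorbing initial object. A $V$-functor is
\begin{enumerate}
\item of almost descent if and only if it satisfies \cS{} and \cA{1};
\item of descent if and only if it satisfies \cS, \cD{1} and \cA{2};
\item of effective descent if and only if it satisfies \cS, \cED, \cD{2} and \cA{3}.
\end{enumerate}
In each case, the conditions are sufficient for every monoidal category $V$ with pullbacks.
\end{theo}

\section{Formal Results}\label{formal}

We start with the classical description of descent data by sieves, which goes back to Giraud \cite{Giraud}. Given a family $(p_i:E_i\to A)_i$ in $V$, let $\mathcal{S}$ be the full subcategory of $V/A$ of the morphisms which factor through some $p_i$.

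\begin{lem}\label{sieve}
The category of descent data is equivalent to the category of presheaves $F$ on $\mathcal{S}$ such that, for each $f:T\to A$ in $\mathcal{S}$, the presheaf $t\mapsto F(ft)$ on $V/T$ is representable. Under this equivalence, $K(X)(f)$ is the set of morphisms $T\to X$ over $A$.
\end{lem}
\begin{proof}
Given a descent datum, let $F(f)$ be the set of pairs $(i,y)$, with $y:T\to Y_i$ lying over $f$, modulo $y\sim y\cdot e$. By the three equations of descent data, this is an equivalence relation, and each class has exactly one member over each factorization $e:T\to E_j$ of $f$. Hence $Y_j$ represents the restriction of $F$ to $V/E_j$, and its pullback along $e$ represents the restriction to $V/T$.

Conversely, given $F$, let $Y_i\to E_i$ represent its restriction to $V/E_i$. A morphism $T\to Y_i$ is a pair $(x,e)$ with $e:T\to E_i$ and $x\in F(p_ie)$, and we put $(x,e)\cdot e'=(x,e')$. These constructions are functorial and mutually inverse up to isomorphism. The description of $K$ follows by taking $Y_i=X\times_AE_i$.
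\end{proof}

From now on, the descent data of the hom-families of $p$ are regarded as such presheaves. Their sieves consist of the arrows of $B$ which lift.

\begin{lem}\label{homs}
All hom-families are of almost descent if and only if \cA{1} holds, and they are of descent if and only if \cD{1} holds. In particular, \cED{} implies \cD{1}.
\end{lem}
\begin{proof}
A morphism $K(X)\to K(W)$ is exactly a cocone with vertex $W$ on the $1$-path $X\to B(b,b')$. Its preimages by $K$ are the extensions of this cocone.
\end{proof}

Let $\beta$ be an $n$-path. For tuples $e=(e_0,\dots,e_n)$ and $e'$ of objects of $E$ over $(b_0,\dots,b_n)$, put
$$X_i^e=X_i\times_{B(b_{i-1},b_i)}E(e_{i-1},e_i),\qquad X_i^{ee'}=X_i^e\times_{X_i}X_i^{e'} .$$

\begin{lem}\label{generators}
Cocones on $\beta$ correspond to families of morphisms $m_e:\bigotimes_iX_i^e\to W$ over $B(b_0,b_n)$ such that $m_e$ and $m_{e'}$ agree on $\bigotimes_iX_i^{ee'}$, for all $e,e'$. If $V$ has binary products and small coproducts, consider
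\begin{equation}\label{fork}
\sum_{e,e'}\bigotimes_iX_i^{ee'}\rightrightarrows\sum_e\bigotimes_iX_i^e\longrightarrow\bigotimes_iX_i .
\end{equation}
Every cocone on $\beta$ has at most one extension if and only if the last morphism is an epimorphism, and exactly one if and only if \eqref{fork} is a coequalizer.
\end{lem}
\begin{proof}
A tuple $t$ belongs to $L(\beta)$ if and only if it factors through some $(X_i^e\to X_i)_i$. Two such factorizations, through $e$ and $e'$, come from one factorization through $(X_i^{ee'})_i$. This proves the first statement. It also gives the second in the slice category, and the forgetful functor of a slice preserves and reflects epimorphisms and colimits when $V$ has binary products.
\end{proof}

\begin{lem}\label{automatic}
Every cocone on a $2$-path is balanced in each of the following cases:
\begin{enumerate}
\item $V$ is a preorder;
\item $V$ is cartesian monoidal;
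\item $V$ is braided monoidal closed with binary products, and \cA{2} holds.
\end{enumerate}
\end{lem}
\begin{proof}
The first case is trivial. Let $x,y,z$ be as in \eqref{balance}.

In the second case, put $Z=T\times T'\times T''$, with projections $\pi$ to $T$ and $\pi''$ to $T''$. The pair $(x\pi,z\pi'')$ is a restriction, along projections, of both pairs in \eqref{balance}. Hence both sides are equal to the composite of $m_{(x\pi,z\pi'')}$ with the diagonal $Z\to Z\times Z$.

In the third case, the morphisms $t_1\otimes t_2$, with $t\in L(\beta_1x,\beta_2z)$, are jointly epic in $V$. Since $V$ is braided and closed, so are the morphisms $t_1\otimes T'\otimes t_2$. The composite of either side of \eqref{balance} with $t_1\otimes T'\otimes t_2$ is $m_{(xt_1,zt_2)}\circ(T_1\otimes y\otimes T_2)$.
\end{proof}

\section{Partial Categories}\label{partial}

In this section, we assume that $p$ satisfies \cS.

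\begin{defi}[Partial category]
A \textit{partial category} $P$ has the following data:
\begin{itemize}\renewcommand\labelitemi{--}
\item a set of objects, with a function $c\mapsto\bar c$ into $\obj B$;
\item for each pair $c,c'$, a descent datum $P(c,c')$ for the hom-family at $(\bar c,\bar c')$, the elements of $P(c,c')(f)$ being called the \textit{arrows} $c\to c'$ over $f$;
\item for each $c$, an arrow $1_c:c\to c$ over $1_{\bar c}$;
\item for arrows $x:c\to c'$ over $f$ and $y:c'\to c''$ over $g$ such that $(f,g)$ lifts, an arrow $x\ast y:c\to c''$ over $f\ast g$.
\end{itemize}
We require naturality, $(xt)\ast(yt')=(x\ast y)(t\otimes t')$; the identity laws, $1_c\ast x=x=x\ast1_{c'}$; and associativity, $(x\ast y)\ast z=x\ast(y\ast z)$, for the triples lying over a $3$-path which lifts. A morphism of partial categories consists of a function between the objects, over $\obj B$, and of morphisms of descent data which preserve identities and composites.
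\end{defi}

A $V$-category $C$ over $B$ gives a partial category $K(C)$. It has the same objects, the descent data $K(C(c,c'))$, and the composites inherited from $C$.

\begin{prop}\label{partialprop}
$\Desc(p)$ is equivalent to the category of partial categories, and the comparison functor corresponds to $C\mapsto K(C)$.
\end{prop}
\begin{proof}
A descent datum consists of $V$-functors $q:Y\to E$ and $\xi:Y\times_BE\to Y$. We first forget identities and composition.

Let $P_0$ be the set of orbits of the action on objects. By \cS, we may identify $\obj Y$ with $P_0\times_{\obj B}\obj E$, in such a way that $(c,e)\cdot e'=(c,e')$. The remaining data amount to a descent datum
$$\big(Y((c,e),(c',e'))\to E(e,e')\big)_{e,e'}$$
for the hom-family at $(\bar c,\bar c')$, for each $c,c'\in P_0$. Let $P(c,c')$ be the corresponding presheaf. By Lemma \ref{sieve}, an arrow $(c,e)\to(c',e')$ of $Y$ is a pair $(x,u)$, in which $u:e\to e'$ is an arrow of $E$ and $x\in P(c,c')(pu)$. Moreover, $q(x,u)=u$ and $(x,u)\cdot u'=(x,u')$.

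By the Yoneda lemma, to give identity and composition morphisms on $Y$ which are preserved by $q$ is to give arrows $(1_{c,e},1_e)$ and a natural operation
$$(x,u)\ast(y,v)=(x\ast_{u,v}y,\ u\ast v).$$
The action $\xi$ preserves them if and only if $1_{c,e}$ does not depend on $e$ and $x\ast_{u,v}y$ does not depend on the lift $(u,v)$ of $(pu,pv)$. We then have precisely the data of a partial category, and the $V$-category axioms for $Y$ become the identity and associativity laws above. In the same way, a morphism of descent data has the form $(x,u)\mapsto(\phi(x),u)$, and it is a $V$-functor if and only if $\phi$ preserves identities and composites.
\end{proof}

\subsection{Triangular data}

Assume now that $V$ has an absorbing initial object $0$. Each descent datum of a hom-family has \textit{exactly one arrow of each initial stage} $O$. Indeed, the unique morphism $O\to B(b,b')$ lifts by \cS, and the representing morphism $Y\to O$ has exactly one section. We denote all these arrows by $o$.

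A \textit{triangular datum} over $(b_0,\dots,b_n)$ consists of descent data $P(i,j)$ at $(b_i,b_j)$, for $i<j$, and of natural composites as in a partial category, for $i<j<k$. We complete it as follows. The objects are $0,\dots,n$. We put $P(i,i)=K(1_{b_i}:I\to B(b_i,b_i))$, with $1_i$ the identity of $I$, and $P(i,j)=K(0)$ for $i>j$. For $x:i\to j$ and $y:j\to k$ of stages $T$ and $T'$, the missing composites are
$$x\ast y=\begin{cases}y(x\otimes T')&\text{if } i=j,\\ x(T\otimes y)&\text{if } j=k,\end{cases}
\qquad\quad
x\ast y=\begin{cases}o(x\otimes T')&\text{if } i>j,\\ o(T\otimes y)&\text{if } j>k.\end{cases}$$
Here an arrow of $K(I)$ or $K(0)$ is regarded as a morphism into $I$ or $0$. When two rules apply, both give the restriction along $x\otimes y$ of the same arrow, namely $1_i$ or $o$. These composites lie over the composites of $B$, are natural, and satisfy the identity laws.

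\begin{lem}\label{triangular}
The completion of a triangular datum is a partial category if and only if associativity holds at the quadruples of objects $i<j\leq k<l$.
\end{lem}
\begin{proof}
Let $x:i\to j$, $y:j\to k$, $z:k\to l$, of stages $T,T',T''$, lie over a path which lifts. Suppose that one of them has its source greater than its target. It is then a restriction of the arrow $o$ of stage $0$. If we replace it by $o$, the path still lifts, through the same objects of $E$. The two bracketings now have an initial stage, so they are equal. By naturality, the original bracketings are equal too.

If $i=j$, naturality gives $(x\ast y)\ast z=(y\ast z)(x\otimes T'\otimes T'')=x\ast(y\ast z)$. The case $k=l$ is symmetric. Only the quadruples of the statement remain.
\end{proof}

\begin{rem}\label{total}
Objects $X_{ij}\to B(b_i,b_j)$, for $i<j$, and morphisms $X_{ij}\otimes X_{jk}\to X_{ik}$ over $B(b_i,b_k)$, for $i<j<k$, give a triangular datum with $P(i,j)=K(X_{ij})$. For such a datum, associativity at $i<j=k<l$ is automatic: both bracketings are the composite of $x\otimes y\otimes z$ with $X_{ij}\otimes X_{jl}\to X_{il}$.

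If $n\leq2$, the same data, with $X_{ii}=I$ and $X_{ij}=0$ for $i>j$, define a $V$-category over $B$, since each instance of associativity has an initial domain or follows from an identity law. We call it a \textit{triangular $V$-category}. Its image by $K$ is the completion above.
\end{rem}

\section{Descent Theory}\label{descent}

In this section, we prove Theorem \ref{main}. Whenever \cS{} holds, we use Proposition \ref{partialprop} and Lemma \ref{homs} without mention.

\begin{prop}\label{sufficient}
The conditions of Theorem \ref{main} are sufficient, for every monoidal category $V$ with pullbacks.
\end{prop}
\begin{proof}
Assume \cS{} and \cA{1}. A $V$-functor $G$ over $B$ agrees with $K(G)$ on objects, and its action on hom-objects is determined by $K(G)$. Hence $K$ is faithful.

Assume \cS, \cD{1} and \cA{2}, and let $\phi:K(C)\to K(C')$ be a morphism. By \cD{1}, it comes from morphisms $G_{cc'}:C(c,c')\to C'(\phi c,\phi c')$. They preserve identities, because $1_{\bar c}$ lifts. Consider the $2$-path $\beta$ given by $C(c,c')\to B(\bar c,\bar c')$ and $C(c',c'')\to B(\bar c',\bar c'')$. Preservation of composition is the equality of two morphisms
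$$C(c,c')\otimes C(c',c'')\to C'(\phi c,\phi c'')$$
over $B(\bar c,\bar c'')$. They agree on $L(\beta)$, since $\phi$ preserves composites. By \cA{2}, they are equal. Hence $K$ is full.

Finally, assume \cS, \cED, \cD{2} and \cA{3}. We already know that $K$ is fully faithful. Let $P$ be a partial category. By \cED, we may suppose that $P(c,c')=K(C(c,c'))$ for objects $C(c,c')$ over $B(\bar c,\bar c')$. Then $1_c$ is a morphism $I\to C(c,c)$. With $\beta$ as above, $m_{(x,z)}=x\ast z$ is a cocone on $\beta$ with vertex $C(c,c'')$. It is balanced, because naturality and the identity and associativity laws give
$$m_{(x\otimes y,z)}=(x\ast1_{c'}y)\ast z=x\ast(1_{c'}y\ast z)=m_{(x,y\otimes z)} .$$
We take its extension, given by \cD{2}, as the composition of $C$. The identity laws of $C$ hold on the arrows lying over arrows which lift, and hence they hold by \cA{1}. Associativity holds on the triples lying over $3$-paths which lift, and hence it holds by \cA{3}. Thus $C$ is a $V$-category over $B$, and $K(C)=P$.
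\end{proof}

\begin{prop}\label{necessary}
The conditions of Theorem \ref{main} are necessary if $V$ has an absorbing initial object.
\end{prop}
\begin{proof}
For $X\to B(b_0,b_1)$, let $[X]$ be the triangular $V$-category with two objects and $X_{01}=X$.

\textit{Almost descent.} Assume that $K$ is faithful. Suppose that an object $b$ is not in the image of $p$. There are two distinct $V$-functors over $B$ from the triangular $V$-category over $(b)$ to the $V$-category $[0]$ over $(b,b)$. Both $V$-categories have empty pullback along $p$, which contradicts faithfulness. This proves \cS.

If $g,h:X\to W$ are morphisms over $B(b_0,b_1)$ with $K(g)=K(h)$, then the induced $V$-functors $[X]\to[W]$ have the same image by $K$. Hence $g=h$, which proves \cA{1}.

\textit{Descent.} Assume that $K$ is fully faithful. By Lemma \ref{triangular}, each descent datum $F$ at $(b_0,b_1)$ gives a partial category $[F]$ with two objects. This is functorial in $F$, and $[K(X)]=K[X]$. Hence a morphism $\phi:K(X)\to K(W)$ gives a morphism $K[X]\to K[W]$, which comes from a $V$-functor. Its component $X\to W$ induces $\phi$. This proves \cD{1}.

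Let $\mu,\mu':X_1\otimes X_2\to W$ extend the same cocone on a $2$-path. They are the compositions of two triangular $V$-categories $C,C'$ with $X_{01}=X_1$, $X_{12}=X_2$ and $X_{02}=W$. We have $K(C)=K(C')$, so the identity comes from a $V$-functor $C\to C'$. This $V$-functor is the identity on objects and, by \cA{1}, on hom-objects. Therefore $\mu=\mu'$, which proves \cA{2}.

\textit{Effective descent.} Assume that $K$ is an equivalence. For each descent datum $F$ at $(b_0,b_1)$, there is an isomorphism $[F]\cong K(C)$, and hence $F\cong K(C(0,1))$. Together with \cD{1}, this proves \cED.

Let $m$ be a balanced cocone on a $2$-path, with vertex $W$. Consider the triangular datum
$$P(0,1)=K(X_1),\quad P(1,2)=K(X_2),\quad P(0,2)=K(W),\quad x\ast z=m_{(x,z)} .$$
The only quadruple to be checked in Lemma \ref{triangular} is $(0,1,1,2)$, and associativity there is exactly \eqref{balance}. Hence $P$ is a partial category, and $P\cong K(C)$ for some $C$. By \cD{1}, this isomorphism comes from isomorphisms of $C(0,1)$, $C(1,2)$, $C(0,2)$ with $X_1$, $X_2$, $W$. The composition of $C$ is then an extension of $m$, which is unique by \cA{2}. This proves \cD{2}.

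Let $\mu,\mu':X_1\otimes X_2\otimes X_3\to W$ extend the same cocone on a $3$-path. Put $X_{03}=W$, and $X_{ij}=X_{i+1}\otimes\dots\otimes X_j$ for the other pairs $i<j$. Take the compositions at $(0,1,2)$ and $(1,2,3)$ to be identities, the one at $(0,2,3)$ to be $\mu$, and the one at $(0,1,3)$ to be $\mu'$. As $\mu$ and $\mu'$ agree on $L(\beta)$, Lemma \ref{triangular} and Remark \ref{total} give a partial category $P$. Again $P\cong K(C)$, and by \cD{1} we may identify $C(i,j)$ with $X_{ij}$. By \cA{2}, the compositions of $C$ at the four triples above are the prescribed ones. Associativity of $C$ at $(0,1,2,3)$ now says that $\mu=\mu'$. This proves \cA{3}.
\end{proof}

\section{Elementary Examples}\label{examples}

If $V$ is a preorder, the conditions \cA{n} are vacuous. Theorem \ref{main} and Lemmas \ref{generators} and \ref{automatic} then give the following. Unlike the results of \cite{CH} for Heyting algebras, it involves no distributivity of meets over joins.

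\begin{cor}
Let $V$ be any unital quantale. A $V$-functor $p$ is of effective descent if and only if it is surjective on objects and satisfies the two conditions below, in which $e_i$ ranges over the objects above $b_i$.
\begin{enumerate}
\item For all $b_0,b_1$, the map $x\mapsto(x\wedge E(e))_{e=(e_0,e_1)}$ is a bijection from the elements $x\leq B(b_0,b_1)$ to the families $(y_e\leq E(e))_e$ such that $y_e\wedge E(e')=E(e)\wedge y_{e'}$ for all $e,e'$.
\item For all $x\leq B(b_0,b_1)$ and $y\leq B(b_1,b_2)$,
$$x\otimes y=\bigvee_{e_0,e_1,e_2}(x\wedge E(e_0,e_1))\otimes(y\wedge E(e_1,e_2)).$$
\end{enumerate}
\end{cor}

If $V$ is cartesian, the family $(\prod_iX_i^e\to\prod_iX_i)_e$ is the pullback along $\beta_1\times\dots\times\beta_n$ of the family in Theorem \ref{prezado}, and the objects $\prod_iX_i^{ee'}$ are its pairwise pullbacks. Hence the hypotheses of Theorem \ref{prezado} imply ours, and that theorem follows from Proposition \ref{sufficient}. For the categories considered in \cite{LN}, we get the following exact statement.

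\begin{cor}\label{extensive}
Let $V$ be infinitary lextensive, with the cartesian structure. A $V$-functor $p$ is of effective descent if and only if:
\begin{enumerate}
\item $p$ is surjective on objects and $p_1$ is of effective descent;
\item for each $2$-path $\beta$, the pullback of $p_2$ along $\beta_1\times\beta_2$ is a regular epimorphism;
\item for each $3$-path $\beta$, the pullback of $p_3$ along $\beta_1\times\beta_2\times\beta_3$ is an epimorphism.
\end{enumerate}
\end{cor}
\begin{proof}
The initial object is absorbing, and \eqref{fork} consists of the pullback of $p_n$ along $\prod_i\beta_i$ together with its kernel pair. Apply Theorem \ref{main} and Lemmas \ref{generators} and \ref{automatic}.
\end{proof}

\subsection{Sharpness}

Firstly, the hypothesis on the initial object cannot be removed from Theorem \ref{main}.

\begin{prop}
There are a complete and cocomplete cartesian monoidal category $V$ and an effective descent $V$-functor which does not satisfy \cED.
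\end{prop}
\begin{proof}
Let $V$ be the quasivariety of the groups whose elements of order two are central. In a $V$-category, composition is a homomorphism and identities are neutral elements. Hence the neutral element of each hom-group is an isomorphism of the underlying category, and all hom-groups are isomorphic to endomorphism groups. These are abelian by the Eckmann-Hilton argument. Thus $\VCat=(\Ab,\times)\textrm{-}\Cat$.

Regard $p:\mathbb{Z}\to\mathbb{Z}/2$ as a $V$-functor between $V$-categories with one object. Surjective homomorphisms are of effective descent in $\Ab$, so $p$ is of effective descent in $\VCat$ by Theorem \ref{prezado}. The pullback of the sign homomorphism $S_3\to\mathbb{Z}/2$ along $p$ has no element of order two, so it gives a descent datum in $V$. Since $p$ is of descent in the category of groups, any group inducing this datum is isomorphic to $S_3$, which is not in $V$.
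\end{proof}

Secondly, \cD{2} cannot be replaced by the condition that \eqref{fork} is a coequalizer.

\begin{prop}
There are a biclosed monoidal presheaf category $V$, an effective descent $V$-functor, and a cocone on a $2$-path which has no extension.
\end{prop}
\begin{proof}
Let $M=\{1,j,a,a',c,c',d,\bot\}$ be the monoid with unit $1$ in which
$$aj=a',\qquad jc=c',\qquad ac=a'c=ac'=d,$$
and all other products of two elements different from $1$ are $\bot$. It is an ordered monoid if we take $\bot$ as least element and add only $j<1$, $a'<a$ and $c'<c$. Let $V$ be the category of presheaves on the poset $M$, with the convolution product \cite{Day}. We identify elements of $M$ with representable presheaves. A morphism $\bigotimes_iX_i\to W$ is a natural family of functions $\prod_iX_i(u_i)\to W(u_1\cdots u_n)$, and we call $(u_1,\dots,u_n)$ the degree of an argument.

Let $B$ have objects $0<1<2$, with consecutive hom-objects $a,c$. Let $E$ have objects $0<1<1'<2$, with consecutive hom-objects $a,j,c$. In both, the other hom-objects are the products of these in the increasing direction, the unit on the diagonal, and the empty presheaf in the decreasing direction. Let $p$ identify $1'$ with $1$.

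Every path which misses an object of $B$ lifts. In particular, each hom-family contains a split epimorphism, and \cED{} holds. A path with a decreasing step has an empty stage and imposes no condition. So it remains to consider nondecreasing paths through $0$, $1$ and $2$.

For such a $2$-path, a pair of elements $(x,z)$ belongs to $L(\beta)$ unless its degree is $(a,c)$. In that degree, the value of an extension must be both $m_{(x|a',z)}$ and $m_{(x,z|c')}$. These agree if $m$ is balanced, because triples of degree $(a,j,c)$ lift. Every proper restriction of $(x,z)$ factors through $(x|a',z)$ or $(x,z|c')$, so the common value does define an extension. This proves \cD{2}. For a $3$-path, a triple of elements outside $L(\beta)$ has degree $(u,a,c)$, $(a,1,c)$ or $(a,c,u)$, with $u\leq1$. Restricting from $a$ to $a'$ takes it into $L(\beta)$ without changing the product of the degrees. This proves \cA{3}. Hence $p$ is of effective descent.

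However, for the $2$-path given by the identities of $B(0,1)$ and $B(1,2)$, the coequalizer of the pair in \eqref{fork} is the pushout of $a'c=d$ and $ac'=d$ along $a'c'=\bot$. Its two coprojections are distinct, and an extension of the universal cocone would be equal to both.
\end{proof}

\section{Linear Categories}\label{linear}

Let $R$ be a nonzero commutative ring, and let $V$ be the category of $R$-modules with $\otimes_R$. A \textit{configuration of type} $(r_1,\dots,r_n)$, with $r_i\geq1$, is an $n$-path with stages $R^{r_1},\dots,R^{r_n}$. In other words, it consists of objects $b_0,\dots,b_n$ and, for each $i$, a list of $r_i$ morphisms $b_{i-1}\to b_i$. Its \textit{size} is $\sum_ir_i$. A configuration $\beta$ \textit{lifts locally} if, for each maximal ideal $\mm$ of $R$, there is $s\notin\mm$ such that $s\beta=(s\beta_i)_i$ lifts. If $R$ is a field or a local ring, this just means that $\beta$ lifts.

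\begin{theo}\label{lineartheo}
An $R$-linear functor is of almost descent, of descent or of effective descent if and only if all configurations of size at most $1$, $2$ or $3$, respectively, lift locally.
\end{theo}
\begin{proof}
Local lifting of type $(1)$ implies \cS. By Theorem \ref{main}, it suffices to prove that each of the conditions below is equivalent to the local lifting of the types next to it:
$$\cA{n}:\ (1,\dots,1);\qquad \cD{1}:\ (2);\qquad \cD{2}:\ (2,1),\,(1,2);\qquad \cED:\ (3).$$
Lifting of a type implies lifting of the types with the same length and smaller entries, by repeating morphisms.

\textit{Sufficiency.} We first assume that the configurations in question actually lift. Then \cA{n} holds, since every decomposable tensor is in the image of some $\otimes t$.

For \cD{n}, let $m$ be any cocone. Regard elements $x_i\in X_i$ as morphisms $R\to X_i$, and put $\mu(x_1,\dots,x_n)=m_{(x_1,\dots,x_n)}(1)$. For $t\in L(\beta)$ and $u_i\in T_i$, naturality gives
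$$\mu(t_1u_1,\dots,t_nu_n)=m_t(u_1\otimes\dots\otimes u_n).$$
Taking $t$ with one stage $R^2$ and the others $R$, we see that $\mu$ is multilinear. It therefore gives the unique extension.

For \cED, let $F$ be a descent datum over $A=B(b,b')$, and consider the set $X=\coprod_{a\in A}F(a:R\to A)$. For an arrow $f:T\to A$ which lifts, let $Y_f\to T$ represent the restriction of $F$. The underlying set of $Y_f$ is $T\times_AX$, and the maps $Y_{ft}\to Y_f$ are linear. Let $\epsilon_i$ denote the standard basis vectors. For $x_1,\dots,x_r\in X$ over $a_1,\dots,a_r$, with $0\leq r\leq2$, define $\sum_i\lambda_ix_i$ to be the image in $X$ of $\sum_i\lambda_i(\epsilon_i,x_i)\in Y_{(a_1,\dots,a_r)}$. Every projection $Y_f\to X$ preserves these operations, and any three elements of $X$ come from a single $Y_f$. Since the axioms of modules have at most three variables, $X$ is a module over $A$. Moreover, $Y_f=T\times_AX$ as modules, naturally in $f$. Thus $F\cong K(X)$.

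Now assume only local lifting. After clearing denominators, the same types actually lift along each localization $p_\mm:E_\mm\to B_\mm$. Localization preserves pullbacks, tensor products and colimits, and the localizations at maximal ideals jointly reflect epimorphisms and isomorphisms. By Lemma \ref{generators}, the previous paragraphs applied to the $p_\mm$ give \cA{n} and \cD{n} for $p$. For a hom-family $(E_i\to A)_i$, the functor $K$ has a left adjoint $Q$, given by the coequalizer of the projection and the action
$$\bigoplus_{i,j}Y_i\times_AE_j\rightrightarrows\bigoplus_iY_i .$$
Condition \cED{} says that the morphisms $QK(X)\to X$ and $Y_i\to Q(Y)\times_AE_i$ are invertible. These also commute with localization, so \cED{} follows in the same way.

\textit{Necessity.} Fix $\mm$, put $\kappa=R/\mm$, and denote reduction modulo $\mm$ by a bar. Suppose that $\beta$ is a configuration such that no $s\beta$ with $s\notin\mm$ lifts. Then
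\begin{equation}\label{nakayama}
\text{for each } t\in L(\beta),\text{ some }\bar t_i:T_i\to\kappa^{r_i}\text{ is not surjective.}
\end{equation}
Otherwise, Nakayama's lemma gives $s\notin\mm$ with $sR^{r_i}\subseteq t_i(T_i)$ for all $i$, and $s\beta$ is a restriction of $\beta t$. We derive a contradiction in each case.

If $\beta$ has type $(1,\dots,1)$, every $\otimes t$ has its image in $\mm\subset R$. This contradicts \cA{n}.

Assume \cD{n}, and let $\beta$ have length $n$ and type $(2)$, $(2,1)$ or $(1,2)$. By Lemmas \ref{automatic} and \ref{generators}, $\bigotimes_iX_i=R^2$ is the colimit of the modules $\bigotimes_iT_i$, for $t\in L(\beta)$. Define $h:\kappa^2\to\kappa$ by
$$h(v_1,0)=v_1,\qquad h(v_1,v_2)=0\ \text{ if }v_2\neq0 .$$
This function is linear on each line through the origin, but it is not additive. By \eqref{nakayama}, the image of each $\overline{\otimes t}$ lies in a line. So the maps $h\circ\overline{\otimes t}$ are linear, and they induce a linear map $\mu:R^2\to\kappa$. Since \cA{n} holds, the previous case shows that, for each $v\in R^2$, some $sv$ with $s\notin\mm$ is in the image of some $\otimes t$. Therefore $\mu(v)=h(\bar v)$ for all $v$, and $h$ is additive, a contradiction.

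Finally, assume \cED, and let $\beta:R^3\to A$ have type $(3)$. Identify $\kappa^2$ with the plane spanned by $\epsilon_1,\epsilon_2$ in $\kappa^3$. Put $\gamma(v,w)=h(v)+h(w)-h(v+w)$ if $v,w\in\kappa^2$, and $\gamma(v,w)=0$ otherwise. Let $X$ be the set $R^3\times\kappa$, regarded over $A$ by means of $\beta$, with the usual scalar multiplication and with
$$(v,\lambda)+(w,\lambda')=(v+w,\ \lambda+\lambda'+\gamma(\bar v,\bar w)).$$
If $f:T\to A$ lifts, then $T\times_AR^3\to R^3$ belongs to $L(\beta)$, so its image in $\kappa^3$ is a proper subspace $H$. If $H\neq\kappa^2$, then $H\cap\kappa^2$ has dimension at most one, and $\gamma$ vanishes on $H$. If $H=\kappa^2$, the substitution $\lambda\mapsto\lambda+h(\bar v)$ removes $\gamma$. In both cases, $T\times_AX$ is a module. Hence the maps $T\to X$ over $A$ which preserve the operations form a descent datum $F$.

By \cED, $F\cong K(X')$ for a module $X'$. This gives bijections between the fibres of $X$ and $X'$ over the elements of $A$ which lift. They preserve the sum of two elements whenever the pair of their images in $A$ lifts. Since \cD{1} holds, type $(2)$ lifts locally. So there is $s\notin\mm$ such that the images by $s\beta$ of the four pairs
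$$(\epsilon_1,\epsilon_2),\quad(\epsilon_1+\epsilon_2,\epsilon_3),\quad(\epsilon_2,\epsilon_3),\quad(\epsilon_1,\epsilon_2+\epsilon_3)$$
lift. For $x_i=(s\epsilon_i,0)$, associativity in $X'$ gives $(x_1+x_2)+x_3=x_1+(x_2+x_3)$. But the last coordinates of these two elements are $\bar s\neq0$ and $0$.
\end{proof}

\begin{rem}
Local lifting is weaker than lifting. For $R=\mathbb{Z}$, let $B$ be the preadditive category freely generated by one morphism $0\to1$. Let $E$ be the coproduct of the two subcategories obtained by replacing $B(0,1)=\mathbb{Z}$ with $2\mathbb{Z}$ and with $3\mathbb{Z}$. Then $E\to B$ is of effective descent, although the generator does not lift.
\end{rem}

\section{Higher Categories}\label{higher}

Let $n\textrm{-}\Cat$ be the category of small strict $n$-categories, with $0\textrm{-}\Cat=\Set$. It is infinitary lextensive. We use the description of pasting diagrams by trees \cite{Batanin,Berger}. A finite planar rooted \textit{tree} is a list $\theta=[\theta_1,\dots,\theta_r]$ of trees, with $r\geq0$. The empty list has height $0$ and no edges. Otherwise, the height of $\theta$ is one more than the greatest height of the $\theta_i$, and $\theta$ has $r$ edges besides those of the $\theta_i$.

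A tree of height at most $n$ is regarded as the $n$-category with objects $0,\dots,r$, with hom-objects $\theta_{i+1}\times\dots\times\theta_j$ for $i\leq j$, and with empty hom-objects for $i>j$. For $n\geq1$, an $n$-functor $\theta\to B$ is just an $r$-path with stages $\theta_1,\dots,\theta_r$. We say that $p$ \textit{lifts $\theta$} if every $\theta\to B$ factors through $p$. We denote by $\TT(n,k)$ the finite set of trees of height exactly $n$ with at most $n+k$ edges.

\begin{theo}\label{ncat}
A strict $n$-functor is of almost descent, of descent or of effective descent in $n\textrm{-}\Cat$ if and only if it lifts all trees of $\TT(n,0)$, $\TT(n,1)$ or $\TT(n,2)$, respectively.
\end{theo}

We use two elementary facts. Firstly, consider the globes $G_0=[\,]$ and $G_{d+1}=[G_d]$, so that $G_d$ represents $d$-cells. Let $\partial G_d$ be obtained by removing the top cell. A morphism into $G_d$ either has a section or factors through $\partial G_d$, and the two coprojections $G_d\to G_d+_{\partial G_d}G_d$ are distinct.

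Secondly, a $d$-functor $\mu:X_1\times X_2\to W$ is determined by its partial functors $\mu_z=\mu(-,z)$ and $\mu^x=\mu(x,-)$, where $x$ and $z$ are objects. For $d\geq1$, families of $d$-functors $\mu_z,\mu^x$ with $\mu_z(x)=\mu^x(z)$ arise in this way if and only if the two $(d-1)$-functors on $X_1(x,x')\times X_2(z,z')$ given by the sides of
\begin{equation}\label{interchange}
\mu_z(a)\ast\mu^{x'}(c)=\mu^x(c)\ast\mu_{z'}(a)
\end{equation}
are equal, for all $x,x',z,z'$ \cite[Section 1.4]{Kelly}.

\begin{proof}
For $n=0$, all three classes consist of the surjections. Let $n=d+1$ and $V=d\textrm{-}\Cat$, and assume the result for $d$. Since trees are connected, the induction hypothesis applies to families in $V$ as well: each morphism from a tree of $\TT(d,k)$ must factor through a member of the family. Counting edges, we find that $\TT(n,k)$, for $k\leq2$, consists of:
\begin{itemize}
\item[(a)] the trees $[\theta]$ with $\theta\in\TT(d,k)$;
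\item[(b)] if $k\geq1$, the lists of length $k+1$ with one entry $G_d$ and all other entries $G_0$;
\item[(c)] if $k=2$, the trees $[\theta,G_0]$ and $[G_0,\theta]$ with $\theta\in\TT(d,1)$, together with $[G_d,G_1]$ and $[G_1,G_d]$ when $d\geq1$.
\end{itemize}
Lifting $G_n$ implies \cS. By induction, lifting the trees (a) is equivalent to \cA{1}, \cD{1} or \cED, for $k=0,1,2$ respectively. By Theorem \ref{main}, it remains to show that lifting (b) is equivalent to \cA{k+1}, and that lifting (c) is equivalent to \cD{2}.

\textit{The trees (b).} If they lift, two extensions of a cocone agree on the $d$-cells whose coordinates, except possibly one, are identities of objects. So they have the same partial functors, and they are equal. Conversely, if a path $\beta$ of this shape does not lift, every $t\in L(\beta)$ has a component with no section. Then every $\otimes t$ factors through $\partial G_d\to G_d$, and \cA{k+1} fails.

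\textit{Lifting (c) implies \cD{2}.} Let $m$ be a cocone on a $2$-path $\beta$. For an object $z$ of $X_2$, consider the sieve of those $t_1$ with $(t_1,z)\in L(\beta)$. It is generated by some of the morphisms $X_1^e\to X_1$, and it contains every $\theta\to X_1$ with $\theta\in\TT(d,1)$. By induction, this family is of descent. Hence there is a unique $\mu_z:X_1\to W$ with $\mu_zt_1=m_{(t_1,z)}$. Symmetrically, we get $\mu^x:X_2\to W$. Each pair of objects $(x,z)$ belongs to $L(\beta)$, so $\mu_z(x)=m_{(x,z)}=\mu^x(z)$. For $t\in L(\beta)$ and objects $u_i$ of $T_i$, we have
\begin{equation}\label{partials}
m_t(-,u_2)=\mu_{t_2u_2}t_1,\qquad m_t(u_1,-)=\mu^{t_1u_1}t_2 .
\end{equation}
If $d\geq1$, we must verify \eqref{interchange}. As both sides are $(d-1)$-functors on a product, we may assume that $a$ or $c$ is a $1$-cell of $X_1$ or $X_2$. Then $t=(a,c)$ has stages $(G_1,G_d)$ or $(G_d,G_1)$, so it belongs to $L(\beta)$. By \eqref{partials}, the required equation is the corresponding equation for the $d$-functor $m_t$. We thus obtain $\mu:X_1\times X_2\to W$. Comparing partial functors, we see that $\mu$ lies over $B(b_0,b_2)$ and is the unique extension of $m$.

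\textit{\cD{2} implies lifting (c).} Let $z$ be an object of $B(b_1,b_2)$. The arrows $f:b_0\to b_1$ such that $(f,z)$ lifts are those which factor through a member of the family of the $E(e_0,e_1)\to B(b_0,b_1)$ for which $e_1$ is the source of a lift of $z$. Let $\beta_1:X\to B(b_0,b_1)$ be any arrow, and let $m_{t_1}:T_1\to W$ be a compatible system indexed by those $t_1$ for which $(\beta_1t_1,z)$ lifts. We extend it to $L(\beta_1,z)$, taking $m_{(t_1,t_2)}$ to be the composite of $m_{t_1}$ with the projection if $T_2\neq\emptyset$, and the empty functor otherwise. By \cD{2} and Lemmas \ref{automatic} and \ref{generators}, the system comes from a unique morphism $X\to W$. Hence the family above is of descent. By induction, $p$ lifts $[\theta,G_0]$ for $\theta\in\TT(d,1)$. The case $[G_0,\theta]$ is symmetric.

Let $d\geq1$, and suppose that a path $\beta$ with stages $(G_d,G_1)$ does not lift. The $d$-category $G_d\times G_1$ has objects $00,10,01,11$. Its hom-object from $00$ to $11$ is $G_{d-1}$, and its compositions through $10$ and through $01$ are both the identity of $G_{d-1}$. Define $W$ by replacing this hom-object with $G_{d-1}+_{\partial G_{d-1}}G_{d-1}$, and these two compositions with the two coprojections. The codiagonal gives $\pi:W\to G_d\times G_1$. It has no section, since a section would have to act on that hom-object as both coprojections.

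The inclusions of $\partial G_d\times G_1$ and $G_d\times\partial G_1$ factor through $\pi$, compatibly on their intersection. For each $t\in L(\beta)$, the morphism $t_1\times t_2$ factors through one of them. This defines a cocone with vertex $W$. By \cD{2}, it has an extension, which is a section of $\pi$ by \cA{2}. This is a contradiction. The case $(G_1,G_d)$ is symmetric.
\end{proof}

For $n=1$, we recover the criterion for functors in \cite{JST}. For $n=2$, there are seven trees of height two with four edges, and the smaller trees of height two are retracts of these.

\begin{cor}\label{twocat}
A $2$-functor is of effective descent if and only if it is surjective on:
\begin{itemize}\renewcommand\labelitemi{--}
\item vertically composable triples of $2$-cells;
\item horizontally composable pairs of $2$-cells;
\item vertically composable pairs of $2$-cells with an adjacent $1$-cell, for each of the two sides;
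\item horizontally composable strings of one $2$-cell and two $1$-cells, in each of the three orders.
\end{itemize}
\end{cor}

\begin{cor}
A strict $\omega$-functor $p$ is of almost descent, of descent or of effective descent if and only if it lifts the trees of $\TT(n,k)$ for all $n$, where $k=0$, $1$ or $2$, respectively.
\end{cor}
\begin{proof}
Let $\tau_n$ discard the cells of dimension greater than $n$. By Theorem \ref{ncat}, we must show that $p$ has each of the three properties if and only if all $\tau_np$ have it. The comparison functor of $p$ is the limit of the comparison functors of the $\tau_np$, and the transition functors of the two towers are isofibrations. This gives one implication.

For the other, $\tau_n$ has a right adjoint $\rho$ with $\tau_n\rho=\mathrm{Id}$. It puts exactly one $(n+1)$-cell between any two parallel $n$-cells, and only identities above. The functors $X\mapsto A\times_{\rho\tau_nA}\rho X$, from $n$-categories over $\tau_nA$ to $\omega$-categories over $A$, commute with change of base and are pseudonatural sections of $\tau_n$. Hence the comparison functor of $\tau_np$ is a retract, up to isomorphism, of that of $p$. Faithful functors, fully faithful functors and equivalences are closed under such retracts.
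\end{proof}

\section{Further on Enriched and Internal Categories}\label{further}

Theorem \ref{nunes} is applied in \cite{LN} to $V=\Top$ and $V=\Cat$. We show that the sufficient conditions obtained there are necessary in the first case, and that they are not in the second. Recall that a continuous map is of descent if and only if every ultrafilter converging to a point $w$ of its codomain is the image of an ultrafilter converging to a point over $w$ \cite{DK,RT}. The effective descent maps are characterized in \cite{RT}.

\begin{theo}\label{top}
A $\Top$-functor $p$ is of effective descent if and only if $p_1$ is of effective descent, $p_2$ is of descent and $p_3$ is surjective.
\end{theo}
\begin{proof}
We use Corollary \ref{extensive}. If $p_3$ is surjective, then $p$ is surjective on objects, and sufficiency follows. For necessity, it only remains to prove that $p_2$ is of descent.

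Let $\mathfrak{u}$ be an ultrafilter on $B_2$ converging to $w$. It contains the open summand $U=B(b_0,b_1)\times B(b_1,b_2)$ in which $w$ lies. Choose a set $N$, a nonprincipal ultrafilter $\mathfrak{v}$ on $N$ and a function $g:N\to U$ with $g(\mathfrak{v})=\mathfrak{u}$; if $\mathfrak{u}$ is principal, a constant function will do. Let $Z=N\cup\{\infty\}$ be the space in which the points of $N$ are isolated and the neighbourhoods of $\infty$ are the sets $N'\cup\{\infty\}$ with $N'\in\mathfrak{v}$. It is a Hausdorff space, and $g(\infty)=w$ extends $g$ to a continuous map $(\beta_1,\beta_2):Z\to U$.

The pullback of $p_2$ along $\beta_1\times\beta_2$ is a quotient map onto $Z\times Z$. Since the diagonal is closed, its restriction over the diagonal is again a quotient map. This restriction is the pullback $q:Z\times_{B_2}E_2\to Z$ of $p_2$ along $g$. As $N$ is not closed, neither is $q^{-1}(N)$. Hence some ultrafilter containing $q^{-1}(N)$ converges to a point over $\infty$. Its image in $Z$ contains $N$ and converges to $\infty$, so it is $\mathfrak{v}$. Its image in $E_2$ therefore lies over $\mathfrak{u}$ and converges to a point over $w$.
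\end{proof}

The first item below removes the hypothesis on $J$ from Theorem \ref{nunes}, by the pseudopullback argument of \cite{LN}. The other two concern the converse of that theorem.

\begin{theo}
Let $V$ be an infinitary lextensive category with $0\not\cong1$. The functor $\JJ:\VCat\to\Cat(V)$
\begin{enumerate}
\item reflects effective descent morphisms;
\item preserves them if $V=\Top$;
\item does not preserve them if $V=\Cat$.
\end{enumerate}
Moreover, for $V=\Cat$, the conditions of Theorem \ref{prezado} are not necessary.
\end{theo}
\begin{proof}
By extensivity, $V$-category structures on a set $A$ correspond to internal categories with object of objects $J(A)$, and $V$-functors with object function $f$ correspond to internal functors over $J(f)$. Thus $\VCat$ is the pseudopullback of $(-)_0:\Cat(V)\to V$ along $J$, whether or not $J$ is fully faithful. Both functors preserve pullbacks.

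Let $\JJ p$ be of effective descent. If $b$ were not in the image of $p$, the morphism $0\to1$ of discrete internal categories over $b$ would become invertible after pullback along $\JJ p$. Since this change of base is conservative, we would get $0\cong1$. So the object function of $p$ and its image by $J$ are split epimorphisms, and hence of effective descent. The first item follows from the first part of Theorem \ref{nunes}. The second follows from Theorems \ref{top} and \ref{lecreurer}.

For $V=\Cat$, let $B=[G_1,G_1,G_1]$. Let $E$ be the coproduct of the domains of all $2$-functors $\theta\to B$ with $\theta\in\TT(2,2)$, and let $p:E\to B$ be the induced $2$-functor. It is of effective descent by Theorem \ref{ncat}. The three generating $2$-cells of $B$ form a morphism $g$ of the category $B_3$. If $g$ were in the image of $p_3$, then $B$ would be a retract of some $\theta\in\TT(2,2)$. But $B(0,3)$ has eight objects, while the hom-categories of these trees have at most four. So the pullback of $p_3$ along $g:G_1\to B_3$ is not an epimorphism, and $p_3$ is not of almost descent. This proves the last assertion.

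It remains to show that $\JJ p$ is not of effective descent. Put $Z=G_1$, and let $W=Z+_{\partial Z}Z$, regarded over $Z$, with its two sections $u,v$. We define an internal category $C$ in $\Cat$, except that it is not associative. Let $C_0$ be the sum of four copies of $Z$, indexed by $0,\dots,3$. Let $C_1=\sum_{i\leq j}C_{ij}$, with $C_{03}=W$ and $C_{ij}=Z$ otherwise. The source and target on $C_{ij}$ are its projections to the copies $i$ and $j$. Composition is $u$ at $(0,2,3)$, $v$ at $(0,1,3)$, and an identity elsewhere. The composites of the projections $C_{ij}\to Z$ with the diagonals $Z\to Z^{j-i}=B(i,j)$ define a morphism $C\to\JJ B$ which preserves all this structure.

Associativity fails at just one morphism of $C_3$, and this morphism lies over $g$. Hence $C\times_{\JJ B}\JJ E$ is an internal category, and its canonical action makes it a descent datum for $\JJ p$. Suppose that this datum comes from an internal category $C'$. Since $p_0$ and $p_1$ are of descent, we get isomorphisms $C_0\cong C_0'$ and $C_1\cong C_1'$. They commute with identities, source, target and composition after precomposition with pullbacks of $p_0$, $p_1$ and $p_2$. By Corollary \ref{twocat}, these functors are surjective on morphisms, so their pullbacks are epimorphisms. Therefore $C\cong C'$ is associative, a contradiction.
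\end{proof}

\end{document}
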